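\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[mathscr]{euscript}

\newcommand{\I}{\mathscr{I}}
\renewcommand{\P}{\mathscr{P}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\Fun}{\mathscr{F}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\cc}{\mathtt{c}}
\newcommand{\dd}{\mathtt{d}}
\newcommand{\TT}{\mathtt{T}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[A short proof of the branching rules for $\GL(3)$]{A short proof of the branching rules for unramified principal series representations of $p$-adic $\GL(3)$}
\author{Claude}
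\date{Autonomous unpublished manuscript}

\begin{abstract}
Campbell and Nevins split the restriction to $\GL(3,\R)$ of an unramified principal series representation of $\GL(3,F)$ into finite-dimensional components, and computed the intertwining numbers between them by classifying double cosets.  We give a short proof of their theorem which replaces this classification by the action of the affine group on a projective line.  The same argument yields the number, dimensions and multiplicities of the irreducible constituents, first found by Onn and Singla.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field with ring of integers $\R$.  This paper concerns the way in which an unramified principal series representation of $\GL(3,F)$ breaks up under the maximal compact subgroup $K=\GL(3,\R)$.  For $\GL(2)$ the answer goes back to Silberger \cite{sil} and Casselman \cite{cas}.  For $\GL(3)$, Campbell and Nevins \cite{cn} cut the restriction into components $V_{\cc}$, indexed by triples of integers, and determined all the intertwining numbers $\I(V_{\cc},V_{\dd})$.  Their proof classifies the double cosets of $K$ for every pair in a three-parameter family of subgroups, extending work of Onn, Prasad and Vaserstein \cite{opv}, and then evaluates alternating sums of up to $64$ double coset counts.  Onn and Singla \cite{os} took these results as input and, through a study of twisted Heisenberg groups, found the irreducible constituents.  Double cosets are also the starting point of the recent work of Dagar \cite{dag} and Parashar \cite{par}, which allows ramified characters.

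We give a direct proof of the theorem of Campbell and Nevins, in which the only double coset decomposition needed is the Bruhat decomposition over the residue field.  It also produces the dimensions and multiplicities of the constituents, so it is the proof, and not the statement, that is new.  Apart from standard facts about finite groups, the one result that we quote is the decomposition of the permutation representation on flags over the residue field \cite{st}.

The method is to pass to an eigenspace $D(V_{\cc})$ for the group of elementary matrices in the last row.  No constituent of $V_{\cc}$ is lost in this way.  Up to a symmetry, and with one exceptional triple at each level, $D(V_{\cc})$ is a space of functions of one variable on which the affine group of $\R$ acts by affine substitutions.  This separates the inequivalent components and bounds the number of constituents from above.  One explicit vector for each constituent shows that the bound is attained.  The last section translates the result into the form given in \cite{cn}.

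The tools are classical.  The functor $D$ imitates the first step in the construction of the Bernstein--Zelevinsky derivatives \cite{bz}, and the new vectors of Section~\ref{sec:comp} are modelled on newforms for $\GL(2)$.  The exceptional triple is handled by the Whittaker vector argument of Gelfand and Graev \cite{gg}, which has been developed over finite local rings by Patel and Singla \cite{ps}.  The representations $Y_{\theta}$ of Section~\ref{sec:construct} generalise twists of the space of functions on the $p$-adic sphere, for which see Humphries \cite{hum}.  Finally, our parameters $k$ and $m$ are the invariants $\kappa$ and $\mu$ of \cite{os}, where characters of an abelian subgroup are used in a similar spirit inside subquotients of $K$.

\section{The unramified principal series}

Write $\P=\pi\R$ for the maximal ideal of $\R$ and $\f$ for the residue field.  We assume only that $q=|\f|>2$, which covers the case of odd residual characteristic treated in \cite{cn}.  Put $\Gamma_{0}=\R^{\times}$ and $K_{0}=K$, and for $i\geq 1$ put $\Gamma_{i}=1+\P^{i}$ and $K_{i}=1+M_{3}(\P^{i})$.  The \emph{conductor} of a character of $\R^{\times}$ is the least $i\geq 0$ for which it is trivial on $\Gamma_{i}$.  As $q>2$, every $i\geq 0$ is a conductor.

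Let $B$ and $T$ be the upper triangular and diagonal subgroups of $K$.  We write $x_{12}(s)=1+sE_{12}$, and similarly for the other elementary matrices, and we set $\tau(t)=\diag(1,t,1)$.  Standard basis columns are denoted by $e_{i}$.  All representations are smooth and complex, and $K$ acts on functions by $(gf)(x)=f(g^{-1}x)$.  For a closed subgroup $H$ of $K$, let $p_{H}$ be the operator of averaging over $H$.  Put $\I(Y,Y')=\dim\Hom_{K}(Y,Y')$.

By the Iwasawa decomposition, every unramified principal series representation of $\GL(3,F)$ restricts to $K$ as $V=\Ind_{B}^{K}1$, the space of locally constant functions on $K/B$.

\section{The components}\label{sec:comp}

We use the notation of \cite{cn}.  Let $\TT$ be the set of integer triples $\cc=(c_{1},c_{2},c_{3})$ with $0\leq c_{1},c_{2}\leq c_{3}\leq c_{1}+c_{2}$, ordered entrywise by $\preceq$.  For $\cc\in\TT$ consider the subgroup
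\[
C_{\cc}=\{g\in K: g_{21}\in\P^{c_{1}},\ g_{32}\in\P^{c_{2}},\ g_{31}\in\P^{c_{3}}\}.
\]
Let $U_{\cc}\subseteq V$ be the space of right $C_{\cc}$-invariant functions, and put
\[
V_{\cc}=U_{\cc}\Big/\sum_{\dd\prec\cc}U_{\dd}.
\]
We call $n=c_{3}$ the \emph{level} of $\cc$; the group $K_{n}$ acts trivially on $U_{\cc}$.  Each triple can be written uniquely as
\[
\cc=(a+k,\ b+k,\ a+b+k)\qquad\text{with } a,b,k\geq 0,
\]
and we put
\[
m=\min\{a,b,k\},\qquad j=k-m.
\]
The corresponding numbers for a second triple $\dd$ carry a prime.  If $w_{0}$ is the antidiagonal permutation matrix, the automorphism $g\mapsto w_{0}\,{}^{t}g^{-1}w_{0}$ carries $C_{(c_{1},c_{2},c_{3})}$ to $C_{(c_{2},c_{1},c_{3})}$.  Twisting by it therefore permutes the components, exchanging $a$ with $b$.  We refer to this as \emph{symmetry}.

The levels $0$ and $1$ belong to $\GL(3,\f)$.  By \cite{st},
\begin{equation}\label{eq:levelone}
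U_{(1,1,1)}\simeq V_{(0,0,0)}\oplus V_{(0,1,1)}\oplus V_{(1,0,1)}\oplus V_{(1,1,1)},
\end{equation}
where the summands are irreducible of dimensions $1$, $q^{2}+q$, $q^{2}+q$ and $q^{3}$, and the middle two are equivalent.  For the other levels, put $\delta_{n}=q^{2n-4}(q^{2}-1)(q^{2}+q+1)$ and
\[
\nu(\cc)=\begin{cases}
1 & \text{if } m=0;\\
(q-1)q^{m-1} & \text{if } 0<m<k;\\
q-2 & \text{if } m=k=1;\\
(q-1)^{2}q^{k-2} & \text{if } m=k>1.
\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $\cc\in\TT$ have level $n\geq 2$.
\begin{enumerate}[(i)]
\item $V_{\cc}$ is a direct sum of $\nu(\cc)$ pairwise inequivalent irreducible representations, each of dimension $\delta_{n}[\R^{\times}:\Gamma_{j}]$.
\item Let $\dd\in\TT$ with $\dd\neq\cc$.  If $\dd$ has level $n$ and $k=k'\leq\min\{a,b,a',b'\}$, then $V_{\cc}\simeq V_{\dd}$.  In all other cases $\I(V_{\cc},V_{\dd})=0$.
\item We have $V\simeq\bigoplus_{\dd\in\TT}V_{\dd}$.  Each constituent of $V_{\cc}$ has multiplicity $n-3k+1$ in $V$ if $m=k$, and multiplicity $1$ otherwise.
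\end{enumerate}
\end{theorem}

The proof is completed in Section~\ref{sec:count}.  The constituents will be labelled by the set $\Theta_{\cc}$ of restrictions to $\Gamma_{j}$ of the characters of $\R^{\times}$ of conductor $k$.  If $m=0$, this set contains only the trivial character.  If $m>0$, it consists of the characters of $\Gamma_{j}/\Gamma_{k}$ that are non-trivial on $\Gamma_{k-1}$, and there are $[\Gamma_{j}:\Gamma_{k}]-[\Gamma_{j}:\Gamma_{k-1}]$ of these.  In every case $|\Theta_{\cc}|=\nu(\cc)$.

To recognise constituents, write $p_{\dd}=p_{C_{\dd}}$ and call a vector $v$ in a representation \emph{$\cc$-new} if it is fixed by $C_{\cc}$ and $p_{\dd}v=0$ for all $\dd\prec\cc$.

\begin{lemma}\label{lem:new}
A representation $Y$ of $K$ has a constituent in common with $V_{\cc}$ if and only if it contains a non-zero $\cc$-new vector.
\end{lemma}

\begin{proof}
By Frobenius reciprocity, maps $\phi\colon U_{\cc}\to Y$ correspond to $C_{\cc}$-fixed vectors $v=\phi(1_{C_{\cc}})$, where $1_{C_{\cc}}$ is the characteristic function.  For $\dd\prec\cc$, the space $U_{\dd}$ is generated by $1_{C_{\dd}}$, a non-zero multiple of $p_{\dd}1_{C_{\cc}}$.  Hence $\phi$ factors through $V_{\cc}$ exactly when $v$ is $\cc$-new.
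\end{proof}

\section{Passing to the affine group}

Until the end of Section~\ref{sec:count} we fix $n\geq 2$ and a triple $\cc$ of level $n$.  We also fix a character $\psi$ of $\R$ that is trivial on $\P^{n}$ but not on $\P^{n-1}$.  Let $L=\GL(2,\R)$, embedded in the upper left corner of $K$, and let $A$ be the abelian group of matrices
\[
\alpha(y)=x_{31}(y_{1})\,x_{32}(y_{2}),\qquad y=(y_{1},y_{2})\in\R^{2}.
\]
Then $h\alpha(y)h^{-1}=\alpha(yh^{-1})$ for $h\in L$.

A representation $Y$ of $K/K_{n}$ is the direct sum of the eigenspaces
\[
Y_{r}=\{v\in Y:\alpha(y)v=\psi(-yr)v\text{ for all }y\},
\]
where $r$ runs over the columns in $(\R/\P^{n})^{2}$, and $hY_{r}=Y_{hr}$ for $h\in L$.  The $Y_{r}$ with $r\equiv 0\pmod{\P}$ add up to the space of vectors fixed by $A\cap K_{n-1}$.  The other $q^{2n}-q^{2n-2}$ columns form the $L$-orbit of $e_{1}$.  Define
\[
D(Y)=Y_{e_{1}}.
\]
This is a representation of the stabiliser $M$ of $e_{1}$ in $L$, which is the affine group generated by the $x_{12}(u)$ and the $\tau(t)$.  The functor $D$ is exact, and it kills every representation on which $K_{n-1}$ acts trivially.  A function $f\in Y$ on $K$ lies in $D(Y)$ when $f(\alpha(y)g)=\psi(y_{1})f(g)$ for all $y$ and $g$.

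\begin{lemma}\label{lem:faithful}
If $W$ is an irreducible constituent of $V_{\cc}$, then $D(W)\neq 0$.  If moreover $b>0$, then $\dim W=\delta_{n}\dim D(W)$.
\end{lemma}

\begin{proof}
Let $v\in W$ be non-zero and $\cc$-new.  We have $C_{\cc}K_{n-1}=C_{\dd}$, where $d_{i}=\min\{c_{i},n-1\}$.  Since $\dd\prec\cc$, the vector $v$ is not fixed by $K_{n-1}$.  If $D(W)=0$, then $A\cap K_{n-1}$ acts trivially on $W$, and by conjugation so does every elementary matrix in $K_{n-1}$.  These matrices and $T\cap K_{n-1}$ generate $K_{n-1}$, and $T$ fixes $v$, so we have a contradiction.

Now let $b>0$, that is, $c_{1}<n$.  Label the characters of $K_{n-1}/K_{n}$ by matrices $X\in M_{3}(\f)$, with $X$ corresponding to $1+\pi^{n-1}S\mapsto\psi(\pi^{n-1}\tr XS)$.  By Clifford's theorem, the $X$ occurring in $W$ form one non-zero conjugacy class and have equal multiplicities.  One of them is trivial on $C_{\cc}\cap K_{n-1}$, so it lies in the span of $E_{13}$ and $E_{23}$.  The class therefore consists of the nilpotent matrices of rank one.

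A nilpotent $X$ is non-trivial on $A\cap K_{n-1}$ exactly when $Xe_{3}\neq 0$.  The kernels of the matrices in the class are equally distributed among the $q^{2}+q+1$ planes in $\f^{3}$, and $q^{2}$ of these planes do not contain $e_{3}$.  Computing the dimension of $\bigoplus_{r\not\equiv 0}W_{r}$ in two ways gives
\[
\frac{q^{2}}{q^{2}+q+1}\dim W=(q^{2n}-q^{2n-2})\dim D(W).\qedhere
\]
\end{proof}

Each $h\in L$ determines a point $[h_{11}:h_{21}]$ of the projective line over $\R/\P^{n}$, so functions on this line may be regarded as functions on $L$.  Let $\Fun_{\cc}$ be the space of functions of the point $[z_{1}:z_{2}]$ that vanish outside the \emph{ball} $z_{2}\in\P^{a}$ and depend only on the point modulo $\P^{c_{1}}$.  (Any two points are congruent modulo $\P^{0}$.)

\begin{lemma}\label{lem:restrict}
Restriction of functions from $K$ to $L$ is an $M$-equivariant surjection $D(U_{\cc})\to\Fun_{\cc}$.  It is an isomorphism if $b>0$.
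\end{lemma}

\begin{proof}
A function $\varphi$ on $L$ is the restriction of an element of $D(U_{\cc})$ if and only if the function $\alpha(y)h\mapsto\psi(y_{1})\varphi(h)$ on the group $AL$ is right invariant under
\[
AL\cap C_{\cc}=(L\cap C_{\cc})(A\cap C_{\cc}).
\]
Indeed, it then extends to $ALC_{\cc}$ by right invariance, and to $K$ by zero.  Invariance under $L\cap C_{\cc}$ means that $\varphi(h)$ depends only on $[h_{11}:h_{21}]$ modulo $\P^{c_{1}}$.  Since $h\alpha(y)=\alpha(yh^{-1})h$, invariance under $A\cap C_{\cc}$ means that whenever $\varphi(h)\neq 0$ we have
\[
\psi\bigl((y_{1}h_{22}-y_{2}h_{21})/\det h\bigr)=1\qquad\text{for all }y\in\P^{n}\times\P^{c_{2}}.
\]
This says that $h_{21}\in\P^{n-c_{2}}=\P^{a}$.  The image is therefore $\Fun_{\cc}$.

Suppose that $b>0$ and that $f\in D(U_{\cc})$ vanishes on $L$, hence on $ALB$.  By row reduction, $ALB$ contains every $g$ whose upper left $2\times 2$ block is invertible.  Any other $g\in K$ has $(g^{-1})_{33}\in\P$.  For such $g$ and for $s\in\P^{n-1}$, the matrix $g^{-1}x_{31}(s)g=1+sg^{-1}E_{31}g$ lies in $K_{n-1}$ and its last row is $(0,0,1)$ modulo $\P^{n}$.  As $c_{1}<n$, it lies in $C_{\cc}$.  Thus $f(g)=f(x_{31}(s)g)=\psi(s)f(g)$ for all $s\in\P^{n-1}$, and $f(g)=0$.
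\end{proof}

\section{Functions on the projective line}

We next define an $M$-stable subspace $D_{\cc}$ of $\Fun_{\cc}$.  If $k=0$, let $D_{\cc}=\Fun_{\cc}$, the line spanned by the characteristic function of the ball $z_{2}\in\P^{a}$.  If $k>0$, let $D_{\cc}$ consist of the functions in $\Fun_{\cc}$ that are supported on the \emph{shell} $\val z_{2}=a$ and have sum zero on each congruence class modulo $\P^{a+k-1}$.

\begin{proposition}\label{prop:model}
We have $\Fun_{\cc}=\bigoplus D_{\dd}$, where $\dd$ runs over the triples of level $n$ with $\dd\preceq\cc$.  Consequently there is an $M$-equivariant surjection $D(V_{\cc})\to D_{\cc}$, and it is an isomorphism if $b>0$.
\end{proposition}

\begin{proof}
The triples in question are given by the pairs $(a',k')$ with $a\leq a'\leq a'+k'\leq c_{1}$.  For fixed $a'<c_{1}$, the $D_{\dd}$ with $k'>0$ decompose the space of functions in $\Fun_{\cc}$ that are supported on the shell $\val z_{2}=a'$ and have total sum zero.  A complement to all these spaces consists of the functions in $\Fun_{\cc}$ that are constant on each shell.  It has as a basis the characteristic functions of the balls $z_{2}\in\P^{a'}$ with $a\leq a'\leq c_{1}$, and these span the $D_{\dd}$ with $k'=0$.

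It follows that the quotient of $\Fun_{\cc}$ by the sum of the $\Fun_{\dd}$, for $\dd\prec\cc$ of level $n$, is $D_{\cc}$.  Since $D$ is exact and kills the $U_{\dd}$ of lower level, Lemma~\ref{lem:restrict} gives the second statement.
\end{proof}

\begin{lemma}\label{lem:affine}
The space $D_{\cc}$ is non-zero.  Put $a^{*}=\max\{k-a,0\}$, and let $\sigma$ be a non-zero $M$-subrepresentation of $D_{\cc}$.
\begin{enumerate}[(i)]
\item The least $i\geq 0$ such that $x_{12}(\P^{i})$ acts trivially on $\sigma$ is $a^{*}$.  The least $i\geq 0$ such that $\tau(\Gamma_{i})$ acts trivially on $\sigma$ is $k$.
\item If $a\leq b$, then $\dim\sigma\geq[\R^{\times}:\Gamma_{j}]$ and $\dim D_{\cc}=\nu(\cc)[\R^{\times}:\Gamma_{j}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $k=0$ then $D_{\cc}$ is the trivial representation and all is clear, so let $k>0$.  The coordinate $\zeta=\pi^{a}z_{1}/z_{2}$ identifies the shell, taken modulo $\P^{a+k}$, with $\R/\P^{k}$ if $a=0$ and with $(\R/\P^{k})^{\times}$ if $a>0$.  Then $D_{\cc}$ is the space of functions of $\zeta$ with sum zero on each class modulo $\P^{k-1}$, and $M$ acts by
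\[
x_{12}(u)\colon\zeta\mapsto\zeta+\pi^{a}u,\qquad\tau(t)\colon\zeta\mapsto\zeta/t.
\]

The groups $x_{12}(\P^{a^{*}})$ and $\tau(\Gamma_{k})$ act trivially.  If $a^{*}>0$, then $x_{12}(\P^{a^{*}-1})$ acts through the translations by $\P^{k-1}$, which fix no non-zero element of $D_{\cc}$.  This proves the first half of (i).  It also shows that each character of $x_{12}(\R)\simeq\R$ occurring in $\sigma$ is trivial on $\P^{a^{*}}$ and on no larger ideal.  There are $[\R^{\times}:\Gamma_{a^{*}}]$ such characters.  They are permuted simply transitively by $\R^{\times}/\Gamma_{a^{*}}$, acting through $\tau$, so all of them occur and $\dim\sigma\geq[\R^{\times}:\Gamma_{a^{*}}]$.  When $a\leq b$ we have $a^{*}=j$, which gives the inequality in (ii).

If $a=0$, then $a^{*}=j=k$ and $\dim D_{\cc}=q^{k}-q^{k-1}=[\R^{\times}:\Gamma_{k}]$.  By the simple transitivity just noted, $\tau(t)$ acts trivially on $\sigma$ only for $t\in\Gamma_{k}$, and $\Gamma_{k}\neq\Gamma_{k-1}$.  If $a>0$, then the characters of $\R^{\times}$ of conductor $k$ form a basis of $D_{\cc}$ consisting of eigenvectors for the $\tau(t)$, which again gives the second half of (i).  If also $a\leq b$, then $m>0$, and these characters are precisely the extensions to $\R^{\times}$ of the elements of $\Theta_{\cc}$.  Their number is $\nu(\cc)[\R^{\times}:\Gamma_{j}]$.
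\end{proof}

\section{Constructing constituents}\label{sec:construct}

In this section we suppose that $m>0$ or $k=0$, so that $j<n$.  For a column $w\in\R^{3}$ let
\[
H(w)=\{h\in K_{j}:hw\equiv w\pmod{\P^{n}}\},
\]
and put $H=H(e_{1})$.  For $\theta\in\Theta_{\cc}$ let $Y_{\theta}$ be the space of functions $f$ on $K$ with $f(gh)=\theta(\det h)f(g)$ for all $h\in H$.  This representation of $K/K_{n}$ depends only on $n$, $j$ and $\theta$.  Since $gHg^{-1}=H(ge_{1})$, each $f\in Y_{\theta}$ satisfies
\begin{equation}\label{eq:left}
f(hg)=\theta(\det h)f(g)\qquad\text{for }h\in H(ge_{1}).
\end{equation}

\begin{lemma}\label{lem:exists}
$Y_{\theta}$ contains a non-zero $\cc$-new vector.
\end{lemma}

\begin{proof}
Choose $g_{0}\in K$ with first column $w={}^{t}(1,\pi^{a},\pi^{a+b})$.  Let $h\in C_{\cc}\cap H(w)$.  The three rows of the congruence $hw\equiv w$ give
\[
h_{11}+h_{12}\pi^{a}+h_{13}\pi^{a+b}\equiv h_{22}+h_{23}\pi^{b}\equiv h_{33}\equiv 1\pmod{\P^{k}}.
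\]
The entries above the diagonal lie in $\P^{j}$, and $j+a$ and $j+b$ are at least $k$.  The entries below the diagonal lie in $\P^{k}$.  Hence $\det h\in\Gamma_{k}$ and $\theta(\det h)=1$.  There is therefore a $C_{\cc}$-fixed function $v\in Y_{\theta}$ supported on $C_{\cc}g_{0}H$ with $v(g_{0})=1$.

Suppose that $m>0$.  Choose $t\in\Gamma_{k-1}$ with $\theta(t)\neq 1$, put $s=1-t$, and let $h_{1},h_{2},h_{3}$ be the matrices
\[
\begin{bmatrix}1&0&0\\ s\pi^{a}&t&0\\0&0&1\end{bmatrix},\qquad
\begin{bmatrix}1&0&0\\0&1&0\\0&s\pi^{b}&t\end{bmatrix},\qquad
\begin{bmatrix}1&0&0\\0&1&0\\ s\pi^{a+b}&0&t\end{bmatrix}.
\]
Each of them fixes $w$, lies in $K_{k-1}\subseteq K_{j}$ and has determinant $t$.  If $\dd\prec\cc$, then $d_{i}<c_{i}$ for some $i$, and so $h_{i}\in C_{\dd}$.  The function $f=p_{\dd}v$ is left $C_{\dd}$-invariant and supported on $C_{\dd}g_{0}H$, so it is determined by $f(g_{0})$.  By \eqref{eq:left} we have $f(g_{0})=f(h_{i}g_{0})=\theta(t)f(g_{0})$.  Thus $f=0$, and $v$ is $\cc$-new.

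Suppose that $k=0$.  Every $g\in C_{\cc}g_{0}H$ has $g_{31}\in\P^{n}$, so $v$ is not fixed by $x_{31}(\pi^{n-1})$.  Hence $v-p_{K_{n-1}}v\neq 0$.  This vector is $\cc$-new, because every $\dd\prec\cc$ now has level less than $n$, so that $C_{\dd}\supseteq K_{n-1}$.
\end{proof}

\begin{proposition}\label{prop:lower}
For each $\theta\in\Theta_{\cc}$, the component $V_{\cc}$ has an irreducible constituent $W_{\theta}$ that embeds in $Y_{\theta}$.  The $W_{\theta}$ are pairwise inequivalent.  If $j=0$, the equivalence class of $W_{\theta}$ depends only on $n$ and $\theta$.
\end{proposition}

\begin{proof}
Existence follows from Lemmas~\ref{lem:new} and \ref{lem:exists}, and $D(W_{\theta})\neq 0$ by Lemma~\ref{lem:faithful}.

Let $f\in D(Y_{\theta})$, suppose that $f(g)\neq 0$, and put $w=ge_{1}$.  If $y\in\P^{j}\times\P^{j}$ satisfies $y_{1}w_{1}+y_{2}w_{2}\in\P^{n}$, then $\alpha(y)\in H(w)$, so $\psi(y_{1})=1$ by \eqref{eq:left}.  The same applies to all multiples of $y$, whence $y_{1}\in\P^{n}$.  Testing $y=(\pi^{n-1},0)$ shows that $w_{1}$ is a unit, and then $y=\pi^{j}(-w_{2}/w_{1},1)$ shows that $\pi^{j}w_{2}\in\P^{n}$.  It follows that $\tau(t)\in H(w)$ and $f(\tau(t)g)=\theta(t)f(g)$ for all $t\in\Gamma_{j}$.  Thus $\tau(\Gamma_{j})$ acts on $D(Y_{\theta})$ through the character $\theta^{-1}$, and so $W_{\theta}$ determines $\theta$.

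If $j=0$, we have shown that $w\equiv w_{1}\alpha(w_{3}/w_{1},0)e_{1}$ modulo $\P^{n}$, so $f$ is supported on $\R^{\times}AH$.  If $f$ is fixed by the centre $\R^{\times}$ of $K$, it is therefore determined by $f(1)$.  Hence $Y_{\theta}$ has at most one irreducible subrepresentation $W$ with trivial central character and $D(W)\neq 0$, and $W_{\theta}$ is equivalent to it.
\end{proof}

\section{The largest triple}

By symmetry we can arrange that $b>0$ unless $a=b=0$.  This leaves one triple of level $n$.

\begin{proposition}\label{prop:top}
If $\cc=(n,n,n)$, then $V_{\cc}$ is irreducible of dimension $\delta_{n}[\R^{\times}:\Gamma_{n}]$.
\end{proposition}

\begin{proof}
Put $X_{1}=x_{21}(\P^{n-1})$ and $X_{2}=x_{32}(\P^{n-1})$.  Row reduction gives
\[
C_{(n-1,n,n)}=X_{1}C_{\cc},\qquad C_{(n,n-1,n)}=X_{2}C_{\cc},\qquad C_{(n-1,n-1,n)}=X_{1}X_{2}C_{\cc},
\]
and these groups contain $C_{\cc}$ with indices $q$, $q$ and $q^{2}$.  Every $U_{\dd}$ with $\dd\prec\cc$ lies in $U_{(n-1,n,n)}$ or in $U_{(n,n-1,n)}$, and these two spaces meet in $U_{(n-1,n-1,n)}$.  Since $[K:C_{\cc}]=q^{3n-3}(q+1)(q^{2}+q+1)$, we obtain
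\[
\dim V_{\cc}=(1-q^{-1})^{2}[K:C_{\cc}]=\delta_{n}(q-1)q^{n-1}.
\]

Let $N$ be the lower unitriangular subgroup of $K$.  Call $v$ a \emph{Whittaker vector} if $uv=\psi(-u_{21}-u_{32})v$ for all $u\in N$.  It is enough to show that the Whittaker vectors in $U_{\cc}$ span at most a line, and that every irreducible constituent of $V_{\cc}$ contains a non-zero one.

Let $f\in U_{\cc}$ be a Whittaker vector.  By the Bruhat decomposition over $\f$, the sets $N\omega K_{1}B$ cover $K$ as $\omega$ runs over the permutation matrices.  If $\omega\neq 1$, then $\omega^{-1}X_{i}\omega\subseteq B$ for $i=1$ or $i=2$.  As $K_{1}$ centralises $K_{n-1}/K_{n}$, we get $g^{-1}X_{i}g\subseteq BK_{n}=C_{\cc}$ for all $g\in\omega K_{1}$.  Hence $f(g)=\psi(s)f(g)$ for all $s\in\P^{n-1}$, and $f(g)=0$.  So $f$ is supported on $NK_{1}B=NB$ and is determined by $f(1)$.

Now let $W$ be an irreducible constituent of $V_{\cc}$ and let $v\in W$ be non-zero and $\cc$-new, so that $p_{X_{1}}v=p_{X_{2}}v=0$.  Write $v=\sum v_{r}$ with $v_{r}\in W_{r}$.  Since $p_{X_{2}}v=0$, only columns with $r_{2}$ a unit contribute.  The group $B\cap L$ fixes $v$ and is transitive on these columns, so $v_{e_{2}}\neq 0$.  The group $x_{21}(\R)$ fixes $e_{2}$, so it preserves $W_{e_{2}}$, and $p_{X_{1}}v_{e_{2}}=(p_{X_{1}}v)_{e_{2}}=0$.  Thus $W_{e_{2}}$ contains a non-zero vector on which $x_{21}(s)$ acts by $\psi(-\lambda s)$ for some unit $\lambda$.  Translating by an element of $T$, we may take $\lambda=1$.  As $N=A\,x_{21}(\R)$, this is a Whittaker vector.
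\end{proof}

\section{Counting constituents}\label{sec:count}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i)  By symmetry we may assume that $a\leq b$, and by Proposition~\ref{prop:top} that $b>0$.  Then $D(V_{\cc})\simeq D_{\cc}$ by Proposition~\ref{prop:model}.  By Lemmas~\ref{lem:faithful} and \ref{lem:affine}, this space has dimension $\nu(\cc)[\R^{\times}:\Gamma_{j}]$, and each irreducible summand $W$ of $V_{\cc}$ contributes at least $[\R^{\times}:\Gamma_{j}]$ to it.  So there are at most $\nu(\cc)$ summands.  There are also at least $\nu(\cc)$ inequivalent ones, by Proposition~\ref{prop:lower} if $m>0$, and because $V_{\cc}\neq 0$ if $m=0$.  Hence there are exactly $\nu(\cc)$, each has $\dim D(W)=[\R^{\times}:\Gamma_{j}]$, and Lemma~\ref{lem:faithful} gives $\dim W$.

(ii)  If $\dd$ has level $n$ and $k=k'\leq\min\{a,b,a',b'\}$, then $j=j'=0$ and $\Theta_{\cc}=\Theta_{\dd}$.  By (i) and Proposition~\ref{prop:lower}, both components are equivalent to $\bigoplus_{\theta}W_{\theta}$.

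Conversely, let $W$ be a constituent of both $V_{\cc}$ and $V_{\dd}$.  Lemma~\ref{lem:faithful}, applied at the larger of the two levels, shows that the levels are equal.  We claim that
\begin{equation}\label{eq:claim}
\text{if $b$ or $b'$ is positive, then $k=k'$ and $\max\{k-a,0\}=\max\{k-a',0\}$.}
\end{equation}
Say $b'>0$.  By Proposition~\ref{prop:model}, the non-zero space $D(W)$ embeds in $D_{\dd}$.  If $b>0$, it also embeds in $D_{\cc}$.  If $b=0$, then $W\simeq V_{\cc}$ by (i), so $D(W)$ maps onto $D_{\cc}\neq 0$.  In both cases $D_{\cc}$ and $D_{\dd}$ have an $M$-constituent in common, and \eqref{eq:claim} follows from Lemma~\ref{lem:affine}(i).  By symmetry, \eqref{eq:claim} also holds with the letters $a$ and $b$ exchanged.

As $\cc\neq\dd$, one of $a,b,a',b'$ is positive, so $k=k'$.  Then $a+b=a'+b'$, which forces $a\neq a'$ and $b\neq b'$.  Both forms of \eqref{eq:claim} now apply, and they give $k\leq\min\{a,a'\}$ and $k\leq\min\{b,b'\}$.

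(iii)  List the triples of level $n$ in an order refining $\preceq$.  Let $Z$ be the sum of $U_{(n-1,n-1,n-1)}$ and of the $U_{\dd}$ with $\dd$ listed before $\cc$.  Then $Q=(Z+U_{\cc})/Z$ is a quotient of $V_{\cc}$.  Proposition~\ref{prop:model} for $(n,n,n)$ shows that the sum of all the $D_{\dd}$ of level $n$ is direct, so restriction to $L$ maps $D(Q)$ onto $D_{\cc}$.  If $b>0$, then $\dim D(V_{\cc})=\dim D_{\cc}$, so $D$ kills the kernel of $V_{\cc}\to Q$, and this kernel is zero by Lemma~\ref{lem:faithful}.  If $b=0$, the kernel is zero because $V_{\cc}$ is irreducible and $Q\neq 0$.  Thus the $V_{\cc}$ of level $n$ are the successive quotients of a filtration of $U_{(n,n,n)}/U_{(n-1,n-1,n-1)}$.  Since $V$ is the union of the $U_{(n,n,n)}$, this and \eqref{eq:levelone} give the decomposition of $V$.

By (i) and (ii), the multiplicity of a constituent of $V_{\cc}$ is $1$ if $m<k$.  If $m=k$, it is the number of pairs $a',b'\geq k$ with $a'+b'=n-k$, which is $n-3k+1$.
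\end{proof}

\section{Application to intertwining numbers}

The results of \cite{cn} are stated in three cases, according to the number of triples immediately below $\cc$.  They are expressed in terms of $k=c_{1}+c_{2}-c_{3}$ and $\ell=\min\{c_{1},c_{2}\}$.  The three parts of the following corollary are, respectively, Theorem~6.1 with Proposition~6.2, Theorem~7.1, and Theorem~8.1 of that paper.

\begin{corollary}
Let $\cc\in\TT$ with $c_{3}\geq 2$.
\begin{enumerate}[(i)]
\item If $k=0$, then $V_{\cc}$ is irreducible of dimension $q^{2c_{3}-4}(q^{2}-1)(q^{2}+q+1)$.  It is equivalent to every $V_{\dd}$ with $d_{1}+d_{2}=d_{3}=c_{3}$, and its multiplicity in $V$ is $c_{3}+1$.
\item If $k=\ell>0$, then $V_{\cc}$ is irreducible of dimension
\[
q^{c_{1}+c_{2}+c_{3}-5}(q-1)^{2}(q+1)(q^{2}+q+1),
\]
and its multiplicity in $V$ is $1$.
\item If $0<k<\ell$, then
\[
\I(V_{\cc},V_{\cc})=\begin{cases}
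q-2 & \text{if } k=1;\\
(q-1)^{2}q^{k-2} & \text{if } 1<k\leq\lfloor\ell/2\rfloor;\\
(q-1)q^{\ell-k-1} & \text{if } \lfloor\ell/2\rfloor<k<\ell.
\end{cases}
\]
For $\dd\neq\cc$ we have $V_{\cc}\simeq V_{\dd}$ if $c_{3}=d_{3}$ and $k=k'\leq\lfloor\min\{\ell,\ell'\}/2\rfloor$, and $\I(V_{\cc},V_{\dd})=0$ otherwise.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\min\{a,b\}=\ell-k$.  Hence $m=\min\{k,\ell-k\}$, and $m=k$ exactly when $k\leq\lfloor\ell/2\rfloor$.  Now apply Theorem~\ref{thm:main}, noting that $\I(V_{\cc},V_{\cc})=\nu(\cc)$ and $c_{1}+c_{2}+c_{3}=2n+k$.
\end{proof}

The hypothesis of \cite[Theorem~7.1]{cn} also admits $\cc=(1,1,1)$.  That component is irreducible of multiplicity one by \eqref{eq:levelone} and Theorem~\ref{thm:main}, but its dimension is $q^{3}$, so the formula in (ii) does require $c_{3}\geq 2$.

\end{document}
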